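\documentclass[12pt]{article}
\usepackage{hyperref}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\eq#1{(\ref{eq:#1})}
\def\d{\partial}
\def\P{\mathcal{P}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\E{\mathbb{E}}
\def\What{\widehat{W}}
\def\Dc{\Delta^{\mathrm{causal}}}

\begin{document}

\begin{titlepage}
\hfill Claude. Autonomous unpublished manuscript
\begin{center}
\vskip 3cm
{\Large \bf Nonperturbative Poisson bracket in $p$-adic string theory}
\vskip 3cm
{\bf Abstract}
\end{center}
\noindent
We construct the Poisson bracket of $p$-adic string theory in one time dimension, without expanding in the interaction. We first find all positive solutions of the nonlinear equation of motion. They are labeled by two periodic functions, whose Fourier modes include the higher derivative degrees of freedom. Keeping any finite number of modes gives an exact phase space, and we prove that the symplectic form of Bernardes, Erler and F{\i}rat is nondegenerate at each of its points. Retarded and advanced propagators then exist, and the Peierls formula inverts the symplectic form. As the number of modes goes to infinity, the bracket converges on an explicit algebra of observables, but it can diverge for the field and its velocity at a fixed time.
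\end{titlepage}

\tableofcontents

\section{Introduction}

Bernardes, Erler and F{\i}rat \cite{BEF,BEF2} have proposed a Hamiltonian formalism which applies to Lagrangians with infinitely many derivatives. It is built on the symplectic form
\begin{equation}
\Omega=\frac12\,\omega(\delta\Phi,[Q_\Phi,\sigma]\delta\Phi).\label{eq:BEF}
\end{equation}
With Khavkine \cite{BEFK} they showed that the Peierls formula \cite{Peierls} inverts \eq{BEF}, provided that retarded and advanced propagators exist and decay faster than the admissible solutions grow. In local theories this hypothesis is standard. The one nonlocal model examined in \cite{BEFK} is the $p$-adic string \cite{Brekke}, linearized around its unstable vacuum. There the propagator has poles of unbounded imaginary part, and no contour meets the hypothesis. The authors concluded that there seems to be no bracket which accounts for all the modes. They proposed to keep only finitely many, and left open whether this is consistent beyond perturbation theory.

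Our aim is to settle these matters for the positive solutions of the full nonlinear theory. We prove the following.
\begin{itemize}
\item Positive solutions are in bijection with pairs of upper semicontinuous functions on a circle (claim 1).
\item Letting the Fourier modes $|n|\leq N$ of these functions vary gives $(4N+2)$-dimensional manifolds of exact solutions, invariant under time translation. For every $N$, the form \eq{BEF} is nondegenerate at all of their points (claim 4).
\item On these manifolds the propagators required in \cite{BEFK} exist and are unique, so the Peierls formula holds with no further hypothesis (claim 5).
\item The limit $N\to\infty$ exists on an algebra generated by infinitely many canonical pairs (claim 6). It does not exist for all observables. In particular the field at a fixed time has no Hamiltonian vector field on the full phase space.
\end{itemize}

The closest earlier constructions are perturbative or linear. Gomis, Kamimura and Ram\'{\i}rez \cite{Gomis} solve the $p$-adic equation iteratively around the vacuum with all modes included, and find that its stable and unstable manifolds are Lagrangian. Heredia and Llosa \cite{Heredia} give a Hamiltonian description at low orders of such an expansion. Higher derivatives can also be removed order by order \cite{Eliezer,Erbin}, or dropped from a linear theory by a choice of contour \cite{Barnaby}. Gen, Matsunaga and Totsuka \cite{Gen} define brackets for finitely many modes of a linear delay equation and then take a limit, as we do here in a nonlinear setting. The existence theorems for the nonlinear equation that we know of concern bounded solutions \cite{Vladimirov,Khachatryan}. The size of the solution space was raised as a question in \cite{Moeller}, and the lack of a complete set of phase space variables is pointed out in section 3.4 of \cite{BEF}.

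The scope of the results should be kept in mind. We consider fields which depend only on time, and we define the nonlocal operator as a Gaussian convolution. The solutions are real analytic, but we do not claim that the derivative expansion converges on them. Positive solutions turn out to satisfy $\phi\geq1$, so they lie on the side of the unstable vacuum where the potential is unbounded below. Solutions which change sign, such as the roll through the tachyon vacuum in \cite{Moeller}, are not covered.

The plan is as follows. Section \ref{sec:review} recalls the model and the conditions which the propagators must satisfy. Section \ref{sec:phase} constructs the phase space. In subsection \ref{subsec:data} we classify the positive solutions, and in subsection \ref{subsec:fluct} we express their fluctuations through a random walk. In subsection \ref{subsec:Omega} we evaluate the symplectic form, and in subsection \ref{subsec:nondeg} we prove that it is nondegenerate by counting sign changes. This is the central step. Section \ref{sec:Poisson} derives the Peierls formula in subsection \ref{subsec:Peierls} and removes the cutoff on the modes in subsection \ref{subsec:all}. Section \ref{sec:examples} contains two examples. Subsection \ref{subsec:Gauss} computes the bracket around the Gaussian solution in closed form. Subsection \ref{subsec:vacuum} shows that the bracket with $N=0$ tends to the tachyon bracket proposed in \cite{BEFK} as the solution approaches the vacuum.

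\subsubsection*{Conventions}

The number $p>1$ is real, $v=\ln p$, and the coupling constant is set to one. We write $\langle\psi,f\rangle=\int dt\,\psi f$. Signs follow \cite{BEFK}, where the BV inner product of a field and a source is $-\langle\psi,f\rangle$. The letter $C$ denotes constants which may depend on the functions under discussion but not on time.

\section{Review}
\label{sec:review}

Here we collect what is needed from \cite{BEF,BEFK}, specialized to the action
\begin{equation}
S=\int dt\left[-\frac12\phi\,p^{\frac12\d_t^2}\phi+\frac{1}{p+1}\phi^{p+1}\right].
\end{equation}
\begin{description}
\item{\bf Equation of motion:} In convolution form \cite{Brekke,Moeller} it reads
\begin{equation}
\G*\phi=\phi^p,\qquad \G(t)=\frac{1}{\sqrt{2\pi v}}e^{-t^2/2v}.\label{eq:eom}
\end{equation}
A {\it positive solution} is a finite measurable function $\phi\geq0$, not identically zero, which satisfies \eq{eom} at every $t$. The function $e^{t^2/2v}\G*\phi$ is then a Laplace transform which converges everywhere. Hence $\phi$ is strictly positive and real analytic. The kinetic operator is
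\begin{equation}
Q_\phi\psi=\G*\psi-p\phi^{p-1}\psi,
\end{equation}
and solutions of $Q_\phi\psi=0$ are real analytic for the same reason.

\item{\bf Symplectic structure:} The sigmoid is a bounded function $\sigma(t)$, equal to $0$ for $t<-t_*$ and to $1$ for $t>t_*$, for some $t_*\geq0$. On two linearized solutions, \eq{BEF} becomes
\begin{equation}
\Omega(\xi,\psi)=\langle\psi,[Q_\phi,\sigma]\xi\rangle=\int dt\,ds\,\psi(t)\,\G(t-s)\big(\sigma(s)-\sigma(t)\big)\xi(s).\label{eq:Omega}
\end{equation}

\item{\bf Observables:} The characteristic state $f$ of an observable $F$, its Hamiltonian vector field $\xi_F$, and the Poisson bracket are defined by
\begin{equation}
\delta F(\psi)=-\langle f,\psi\rangle,\qquad\Omega(\xi_F,\psi)=-\delta F(\psi),\qquad[F,G]=\delta F(\xi_G),\label{eq:defs}
\end{equation}
where $\psi$ runs over the admissible fluctuations.

\item{\bf Propagators:} The argument in section 3.1 of \cite{BEFK} needs solutions $\Delta^Rf$ and $\Delta^Af$ of $Q_\phi\chi=f$ such that
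\begin{equation}
\langle\psi,Q_\phi(1-\sigma)\Delta^Rf\rangle=0,\qquad\langle\psi,Q_\phi\sigma\Delta^Af\rangle=0\label{eq:RA}
\end{equation}
for all admissible $\psi$. These are the precise statements that $\Delta^Rf$ decays fast enough in the past and $\Delta^Af$ in the future. With $\Dc=\Delta^R-\Delta^A$ they give
\begin{equation}
\Omega(\Dc f,\psi)=\langle\psi,Q_\phi\sigma\Delta^Rf\rangle-\langle\psi,Q_\phi\sigma\Delta^Af\rangle=\langle\psi,f\rangle.\label{eq:invert}
\end{equation}
So $\xi_F=\Dc f$, which is the Peierls formula.

\item{\bf Higher derivative modes:} Around $\phi=1$ the kinetic operator is $p^{\frac12\d_t^2}-p$. It annihilates $e^{iEt}$ when
\begin{equation}
-\frac{E^2}{2}=\nu_n,\qquad\nu_n=1+\frac{2\pi in}{v},\qquad n\in\mathbb{Z}.\label{eq:poles}
\end{equation}
The pair with $n=0$ is the tachyon, and the others are the higher derivative modes.
\end{description}

\section{Phase space}
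\label{sec:phase}

\subsection{Constructing a solution out of asymptotic data}
\label{subsec:data}

We factor out a Gaussian by writing
\begin{equation}
\phi(t)=e^{at^2+w(t)},\qquad a=\frac{p-1}{2pv}.
\end{equation}
This value of $a$ is singled out by the identity
\begin{equation}
as^2-\frac{(t-s)^2}{2v}=pat^2-\frac{(s-pt)^2}{2pv}.\label{eq:square}
\end{equation}
The equation of motion becomes $w=Tw$, where
\begin{equation}
Tw(t)=\frac1p\ln\int\frac{ds}{\sqrt{2\pi v}}\exp\left(w(s)-\frac{(s-pt)^2}{2pv}\right).
\end{equation}
It ties the field at time $t$ to the field near the time $pt$. This suggests that the free data sit at infinity and are periodic in $\ln|t|$.
\begin{description}
\item{\bf Claim 1:} For every positive solution the limit
\begin{equation}
W(y)=\lim_{n\to\infty}p^{-n}w(p^ny)\label{eq:data}
\end{equation}
exists. The map $\phi\mapsto W$ is a bijection onto the upper semicontinuous functions $W:\mathbb{R}\to[-\infty,\infty)$ with $W(0)=0$ and $W(py)=pW(y)$. Moreover $\phi\leq\phi'$ if and only if $W\leq W'$.
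\end{description}
We call $W$ the {\it data} of the solution. It is equivalent to the two {\it profiles}
\begin{equation}
h_\pm(x)=p^{-x}W(\pm p^x),\qquad x\in\mathbb{R}/\mathbb{Z}.
\end{equation}
The vacuum $\phi=1$ has $h_\pm=-\infty$, so every positive solution obeys $\phi\geq1$.

The proof compares $T$ with its saddle point approximation, much as the Cole--Hopf formula is compared with the Hopf--Lax formula \cite{Evans}. Note that $T$ preserves inequalities, that $T(w+c)=Tw+c/p$ for constant $c$, and that $T$ is convex by H\"older's inequality. For $0\leq\epsilon<1$ define
\begin{equation}
T_\epsilon w(t)=\frac1p\sup_s\left[w(s)-(1-\epsilon)\frac{(s-pt)^2}{2pv}\right].
\end{equation}
Composing the quadratic forms, and writing $w_n(y)=p^{-n}w(p^ny)$, gives
\begin{equation}
T_\epsilon^nw(t)=\sup_y\left[w_n(y)-\frac{(1-\epsilon)a}{1-p^{-n}}(y-t)^2\right].\label{eq:Tn}
\end{equation}
For $\epsilon>0$ we bound the integrand of $T$ by its supremum, after setting aside a fraction $\epsilon$ of the Gaussian. This gives $Tw\leq T_\epsilon w+\frac{1}{2p}\ln(p/\epsilon)$, and therefore
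\begin{equation}
T^nw\leq T_\epsilon^nw+c_\epsilon,\qquad c_\epsilon=\frac{\ln(p/\epsilon)}{2(p-1)}.\label{eq:upper}
\end{equation}
In the other direction, suppose that $\ell=at^2+w$ is convex, and let $k$ be the slope of a supporting line at $s$. Then
\begin{equation}
\ln(\G*e^\ell)(t)\geq\ell(s)+k(t-s)+\frac{vk^2}{2}\geq\ell(s)-\frac{(t-s)^2}{2v}.
\end{equation}
By \eq{square} this says that
\begin{equation}
Tw\geq T_0w\qquad\text{if $at^2+w$ is convex.}\label{eq:lower}
\end{equation}

{\it The data exist.} Let $\phi$ be a positive solution. The Laplace transform $e^{t^2/2v}\phi^p$ is log-convex, so $e^{ct^2}\phi$ is log-convex for some $c>0$. Then $e^{ct^2}\phi(t-x)$ is log-convex in $t$ for each $x$. Sums of log-convex functions are log-convex, so the same holds for $e^{ct^2}\G*\phi=e^{ct^2}\phi^p$. Thus $c$ may be replaced by $c/p$. Repeating this shows that $\ln\phi$ is convex.

Now \eq{lower} gives $w\geq T_0w$, and the choice $s=pt$ gives $w(pt)\leq pw(t)$. So the continuous functions $w_n$ decrease to a limit $W$, which has the stated properties. It also follows that $w\leq C(1+|t|)$.

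For any $W$ as in the claim we have $W\leq C|y|$, and we can define finite functions
\begin{equation}
\What_\epsilon(t)=\sup_y\big[W(y)-(1-\epsilon)a(y-t)^2\big].
\end{equation}
They satisfy $T_\epsilon\What_\epsilon=\What_\epsilon$, again by composing quadratic forms. For a solution with data $W$ we have $T_0^nw\leq w\leq T_\epsilon^nw+c_\epsilon$. We let $n\to\infty$ in \eq{Tn}. The limit commutes with the supremum in the upper bound, because the functions $w_n(y)-(1-\epsilon)a(y-t)^2$ decrease and have compact superlevel sets. Hence
\begin{equation}
\What_0\leq w\leq\What_\epsilon+c_\epsilon.\label{eq:sandwich}
\end{equation}

{\it The data determine the solution.} Let $w,w'$ be solutions with $W\leq W'$, and let $0<\epsilon<\frac12$. The definition gives $\What_\epsilon\leq(1-2\epsilon)\What_0+2\epsilon\What_{1/2}$. With \eq{sandwich} we find
\begin{equation}
w\leq(1-2\epsilon)w'+2\epsilon\What_{1/2}+c_\epsilon.
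\end{equation}
Apply $T^n$, and use its convexity together with \eq{upper}:
\begin{equation}
w\leq(1-2\epsilon)w'+2\epsilon\big(\What_{1/2}+c_{1/2}\big)+p^{-n}c_\epsilon.
\end{equation}
Sending $n\to\infty$ and then $\epsilon\to0$ gives $w\leq w'$. The converse implication is clear from \eq{data}.

{\it All data occur.} The function $at^2+\What_0$ is a supremum of affine functions, so \eq{lower} gives $T\What_0\geq\What_0$. The sequence $T^n\What_0$ therefore increases. By \eq{upper} it stays below $\What_\epsilon+c_\epsilon$. By monotone convergence its limit is a solution, and it obeys \eq{sandwich}. Its data are $W$, since upper semicontinuity and $W\leq C|y|$ imply
\begin{equation}
p^{-n}\What_\epsilon(p^ny)=\sup_z\big[W(z)-(1-\epsilon)ap^n(z-y)^2\big]\longrightarrow W(y).
\end{equation}
Claim 1 is established.

A useful consequence is that if the data decrease to $W$, the solutions decrease locally uniformly to the solution with data $W$. Indeed the limit is a solution by dominated convergence, its data equal $W$ by comparison, and Dini's theorem applies. Every upper semicontinuous profile is a decreasing limit of trigonometric polynomials. So {\it every positive solution is a limit of solutions with finitely many Fourier modes}.

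\subsection{Fluctuations}
\label{subsec:fluct}

Let $\B$ be the Banach space of Lipschitz data, normed by the Lipschitz constant. These are the data whose profiles are Lipschitz. We take the corresponding solutions as the phase space $\P$, and identify $\P$ with $\B$. We split $\B=\B^+\oplus\B^-$ into data supported on $y\geq0$ and on $y\leq0$.

Around a solution in $\P$ define a kernel and an inner product by
\begin{equation}
P(t,s)=\frac{\G(t-s)\phi(s)}{\phi(t)^p},\qquad(u,u')=\int dt\,\phi^{p+1}uu'.
\end{equation}
The equation of motion says that $P(t,s)ds$ is a probability measure. The operator $P$ is symmetric in this inner product, and
\begin{equation}
Q_\phi(\phi u)=\phi^p(P-p)u.\label{eq:QP}
\end{equation}
Let $t_0=t,t_1,t_2,\dots$ be the Markov chain with transition kernel $P$, and put $Y_n=p^{-n}t_n$. As in Doob's boundary theory \cite{Doob}, the linearized solutions we need are averages over the final state of the chain.
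\begin{description}
\item{\bf Claim 2:} For $W\in\B$ the difference $w-W$ is bounded, and it depends real analytically on $W$ in the supremum norm. The limit $Y=\lim Y_n$ exists almost surely. The fluctuation produced by a variation $\delta W=V\in\B$ is $\psi=\phi\,KV$, where
\begin{equation}
KV(t)=\E_t[V(Y)].
\end{equation}
\end{description}

To see this, write $w=W+b$. Since $W(pt)=pW(t)$, the equation of motion is
\begin{equation}
b(t)=\frac1p\ln\int\frac{d\eta}{\sqrt{2\pi v}}\,e^{-\eta^2/2pv}\exp\big(W(pt+\eta)-W(pt)+b(pt+\eta)\big).
\end{equation}
The argument of the last exponential is linear in $(W,b)$ and bounded by $\|W\||\eta|+\|b\|_\infty$. So the right hand side is a real analytic map of $(W,b)$ into the bounded continuous functions. In $b$ it is a contraction with ratio $1/p$. The first statement follows from the contraction principle and the analytic implicit function theorem. Since $T$ does not increase Lipschitz constants, $w=\lim T^nW$ has Lipschitz constant at most $L=\|W\|$.

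By \eq{square}, the step $\eta=t_{n+1}-pt_n$ has conditional density proportional to $\exp(w(pt_n+\eta)-\eta^2/2pv)$. Shifting the integration variable by $pv\lambda$ shows that
\begin{equation}
\E\big[e^{\lambda\eta}\,\big|\,t_n\big]\leq\exp\left(\tfrac12pv\lambda^2+pvL|\lambda|\right).
\end{equation}
The difference $Y_n-t$ is the sum of the steps with weights $p^{-1},\dots,p^{-n}$. Hence $Y$ exists, and Chernoff's inequality gives, for $r\geq0$,
\begin{equation}
\mathrm{Prob}_t\big(\pm(Y_n-t)>d+r\big)\leq e^{-r^2/2\kappa},\qquad\kappa=\frac{pv}{p^2-1},\qquad d=\frac{pvL}{p-1}.\label{eq:tail}
\end{equation}
The same bound holds for $Y$. In particular $KV-V$ is bounded. For any Borel function $U$ of at most linear growth, the Markov property gives
\begin{equation}
PKU=K[U(p\,\cdot)].\label{eq:PK}
\end{equation}
So $u=KV$ solves $Pu=pu$. Differentiating $w=Tw$ shows that $\delta w$ solves the same equation, with $\delta w-V$ bounded. The two agree, because $P$ has supremum norm one and so $Pu=pu$ has no nonzero bounded solution. This proves claim 2.

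The variance $\kappa$ exactly matches the growth of the weight in the inner product. Since $(p+1)a=1/2\kappa$, we have
\begin{equation}
\phi^{p+1}\leq\exp\left(\frac{t^2}{2\kappa}+C(1+|t|)\right).\label{eq:weight}
\end{equation}
We say that $u$ is {\it localized} in the past, or in the future, if $|u|\leq\exp(-t^2/2\kappa+C(1+|t|))$ for $t\leq0$, or for $t\geq0$. The following facts are immediate from \eq{tail} and \eq{weight}.
\begin{itemize}
\item If $V\in\B^+$ then $KV$ is localized in the past. If $V\in\B^-$ it is localized in the future.
\item If $U$ is bounded with compact support, then $KU$, $P^nU$ and $P^n[U(p^{-n}\cdot)]$ are localized in both directions, uniformly in $n$.
\item If two functions are localized in the same direction, their inner product converges absolutely on that half line.
\end{itemize}
We may move $P$ across the inner product when the functions are nonnegative or the double integral converges absolutely. Since $PK|V|=pK|V|$, this gives a rule for cyclicity:
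\begin{equation}
\big(KV,(P-p)z\big)=0\qquad\text{whenever}\quad(K|V|,|z|)<\infty.\label{eq:cyclic}
\end{equation}

\subsection{Symplectic structure}
\label{subsec:Omega}

We write $\Omega(V,V')$ for the value of \eq{Omega} on the fluctuations $\phi KV$ and $\phi KV'$.
\begin{description}
\item{\bf Claim 3:} $\Omega$ is a smooth closed 2-form on $\P$, independent of the sigmoid. It vanishes on $\B^+\times\B^+$ and on $\B^-\times\B^-$. For $V\in\B^+$, $V'\in\B^-$, and any interval $I=(-pc,-c]$ with $c>0$,
\begin{equation}
\Omega(V,V')=p\,\big(KV,K[1_IV']\big).\label{eq:pairing}
\end{equation}
The right hand side converges absolutely.
\end{description}
The two isotropic subspaces are counterparts of the Lagrangian manifolds found perturbatively in~\cite{Gomis}.

We begin with convergence. Where $\sigma(s)\neq\sigma(t)$ we have $ts\leq t_*(|t|+|s|)$, and so
\begin{equation}
\G(t-s)\leq C\exp\left(-\frac{t^2+s^2}{2v}+\frac{t_*}{v}(|t|+|s|)\right).\label{eq:Gbound}
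\end{equation}
Choose $a'$ with $a<a'<1/2v$. By \eq{Gbound}, the double integral in \eq{Omega} is a bounded antisymmetric bilinear form on the Banach space of continuous functions with norm $\sup e^{-a't^2}|\psi|$. This form does not depend on $\phi$. By claim 2 the map $W\mapsto\phi$ into that space is smooth. So $\Omega$ is the pullback of a constant 2-form, and is smooth and closed. Two sigmoids differ by a function of compact support, for which the commutator can be opened, and both terms vanish on linearized solutions. For the rest of this proof we take $\sigma$ to be the unit step.

Let $u=KV$ and $u'=KV'$. By \eq{QP},
\begin{equation}
\Omega(V,V')=\big(u',(P-p)\sigma u\big)=-\big(u',(P-p)(1-\sigma)u\big).
\end{equation}
If $V,V'\in\B^+$, then $K|V'|$ and $u$ are localized in the past, and the last expression vanishes by \eq{cyclic}. Time reflection gives the statement for $\B^-$.

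For \eq{pairing} we may assume by linearity that $V,V'\geq0$. Decompose $u'=\sum_{j\in\mathbb{Z}}b_j$, with $b_j=K[1_{p^jI}V']$. By \eq{PK} we have $Pb_j=pb_{j-1}$. Since $Pu=pu$, the number $m=(u,b_j)$ is independent of $j$. We need two estimates:
\begin{equation}
\sum_{j\leq j_0}\big(b_j,(1-\sigma)u\big)<\infty,\qquad\sum_{j\geq j_0}(b_j,\sigma u)<\infty.\label{eq:two}
\end{equation}
The first holds for every $j_0$, because both factors are localized in the past. For the second put $R=p^{j_0}c$, and suppose $R\geq d$. For $t\geq0$, \eq{tail} gives
\begin{equation}
\sum_{j\geq j_0}b_j(t)\leq C_R\,e^{-(t+R-d)^2/2\kappa}.
\end{equation}
Multiplied by $\phi^{p+1}u$ this decays exponentially once $j_0$ is large enough. Thus \eq{two} holds for large $j_0$, and $m$ is finite. The series for $\Omega$ now telescopes:
\begin{equation}
\Omega(V,V')=\sum_jp\,(b_{j-1}-b_j,\sigma u)=p\lim_{j\to-\infty}(b_j,\sigma u)-p\lim_{j\to\infty}(b_j,\sigma u).
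\end{equation}
By \eq{two} the first limit is $m$ and the second is zero. This is \eq{pairing}.

\subsection{Nondegeneracy}
\label{subsec:nondeg}

Let $\T_N^\pm\subset\B^\pm$ be the data whose profile is a real trigonometric polynomial of degree at most $N$, and let $\T_N=\T_N^+\oplus\T_N^-$. We call the affine spaces $W+\T_N$ the {\it leaves}. Each leaf is a $(4N+2)$-dimensional manifold of exact solutions, on which the modes with $|n|>N$ are held fixed.

A time translation $\phi(t)\to\phi(t+\tau)$ replaces $w(t)$ by $w(t+\tau)+2a\tau t+a\tau^2$. On $\P$ it therefore acts as
\begin{equation}
W(y)\to W(y)+2a\tau y.\label{eq:time}
\end{equation}
This changes only the zero modes of the profiles, so every leaf is invariant. What remains to be seen is whether the leaves are symplectic.
\begin{description}
\item{\bf Claim 4:} Fix any solution in $\P$. If the profile of $V\in\B^+$ has at most $2N$ zeros on the circle, then $\Omega(V,V')\neq0$ for some $V'\in\T_N^-$. The same holds with $+$ and $-$ exchanged. Consequently $\Omega$ is nondegenerate at every point of every leaf.
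\end{description}
The last sentence follows from claim 3, because a nonzero trigonometric polynomial of degree $N$ has at most $2N$ zeros. It also follows that no nonzero tangent vector with real analytic profiles lies in the kernel of $\Omega$ on $\P$. We do not prove this for all Lipschitz profiles.

The idea is that a fluctuation cannot carry more oscillations per period into the past than it has in the future, whereas a null vector of $\Omega$ could be made to do so. Counting sign changes is a classical tool in total positivity \cite{Karlin,Mairhuber} and in delay equations \cite{MalletParet}. Write $Z(u)$ for the number of sign changes of a continuous function. We use four facts.
\begin{enumerate}
\item[(i)] $Z(Pu)\leq Z(u)$ for bounded continuous $u$.

This is the variation diminishing property of the Gaussian kernel \cite{Karlin}.\footnote{Up to a positive factor, $Pu$ is a Laplace transform $\int ds\,e^{ts/v}\tilde u(s)$, where $\tilde u$ has the sign of $u$. If $\tilde u$ changes sign at $s_0$, the operator $v\d_t-s_0$ removes that sign change from the integrand. By Rolle's theorem it lowers the number of real zeros by at most one.}

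\item[(ii)] $Z(KU)\leq Z(U)$ for continuous $U$ of compact support.

Indeed $KU$ is the pointwise limit of $P^n[U(p^{-n}\cdot)]$, and $Z$ cannot increase in a pointwise limit.

\item[(iii)] Let $u$ be continuous and localized in both directions. Let $U_0,\dots,U_m\geq0$ be continuous functions supported in disjoint compact intervals, listed in order. If the numbers $(u,KU_l)$ alternate in sign, then $Z(u)\geq m$.

By dominated convergence $(u,KU_l)=\lim_n(P^nu,U_l(p^{-n}\cdot))$. So $Z(P^nu)\geq m$ for large $n$, and (i) applies.

\item[(iv)] Let $\Lambda\neq0$ be a finite signed measure on the circle which annihilates the trigonometric polynomials of degree at most $N$. Then there are smooth functions $k_1,\dots,k_{2N+2}\geq0$, supported in disjoint closed arcs in cyclic order, on which $\Lambda$ alternates in sign.

This is the Sturm--Hurwitz theorem, and we recall the argument for measures. Cut the circle into $m$ equal half-open arcs. If for some $m$ their masses change sign at least $2N+2$ times, shrink the relevant arcs slightly and smooth their indicator functions. Otherwise, for each $m$, a product of sines gives a polynomial of degree at most $N$ and unit norm whose sign agrees with each nonzero mass. A subsequence converges to a polynomial $k\neq0$, and the measure $k\Lambda$ is nonnegative with total mass zero. So $\Lambda$ is supported on the at most $2N$ zeros of $k$. Polynomials of degree $N$ take arbitrary values there, which forces $\Lambda=0$.
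\end{enumerate}

We now prove claim 4 by contradiction. Suppose that $\Omega(V,V')=0$ for all $V'\in\T_N^-$. The function $u=KV$ is not identically zero, since $u-V$ is bounded. Choose a compact interval $J$ and $\epsilon>0$ such that $|u|\geq3\epsilon$ on $J$.

{\it Adding a small source.} For a function $k$ on the circle, let $V_k$ be the function supported on $y\leq0$ with profile $k$. For a continuous function $\varphi$ supported in $J$, define
\begin{equation}
\Lambda(k)=\big(u,K[1_IV_k]\big)+(\varphi,KV_k).\label{eq:Lambda}
\end{equation}
By claim 3 this is a finite signed measure on the circle, and its first term equals $\Omega(V,V_k)/p$ for smooth $k$, whatever the choice of $I$. The first term might vanish identically, and the purpose of $\varphi$ is to deal with this possibility.

For smooth $k\neq0$ the function $KV_k$ is real analytic and nonzero, so it cannot vanish on $J$. We can therefore choose $\varphi$ so that $(\varphi,KV_k)$ vanishes for all polynomials of degree at most $N$, but not for $k=\cos2\pi(N+1)x$. After multiplying $\varphi$ by a suitable small constant we have $\Lambda\neq0$ and $\|\varphi\|_\infty\leq\epsilon(p-1)/p$. Fact (iv) then supplies functions $k_1,\dots,k_{2N+2}$ on which $\Lambda$ alternates. We choose $I$ so that its endpoints project to a point outside their arcs.

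{\it Upper bound on sign changes.} Take integers $r$ and $n>2r$. Let $0\leq\rho\leq1$ be a continuous cutoff, equal to $1$ on $[p^{-r},p^{n+r}]$ and positive exactly on $(p^{-r-1},p^{n+r+1})$. Define
\begin{equation}
u_0=K[V\rho],\qquad u_{i+1}=p^{-1}Pu_i+\varphi.
\end{equation}
By \eq{PK},
\begin{equation}
u_i=K[V\rho(p^i\,\cdot)]+\sum_{j=0}^{i-1}p^{-j}P^j\varphi.\label{eq:ui}
\end{equation}
For $0\leq i\leq n$ the cutoff $\rho(p^iy)$ equals $1$ on $[p^{-r},p^r]$. So if $r$ is large, independently of $n$, the first term is within $\epsilon$ of $u$ on $J$. The sum, with or without its $j=0$ term, is bounded by $\epsilon$. Thus for $i<n$ both $u_{i+1}$ and $p^{-1}Pu_i$ have the sign of $u$ on $J$. Outside $J$ they are equal. Adding $\varphi$ therefore creates no sign changes, and (i) and (ii) give
\begin{equation}
Z(u_n)\leq Z(u_0)\leq Z(V\rho)\leq2N(n+2r+2).\label{eq:Zup}
\end{equation}

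{\it Lower bound on sign changes.} Put $U_{l,j}=1_{p^jI}V_{k_l}$. These functions are continuous and nonnegative, and are supported in disjoint compact intervals. By \eq{PK}, $PKU_{l,j}=pKU_{l,j-1}$. For $0\leq j\leq n$ we insert \eq{ui} and move powers of $P$ across the inner product:
\begin{equation}
(u_n,KU_{l,j})=\big(K[V\rho(p^{n-j}\,\cdot)],KU_{l,0}\big)+\sum_{m=j-n+1}^{j}(\varphi,KU_{l,m}).
\end{equation}
Restrict to $r\leq j<n-r$. The cutoff in the first term equals $1$ on $[p^{-r},p^r]$, and the sum contains every term with $|m|\leq r$. By dominated convergence the two terms approach the two terms of $\Lambda(k_l)$ as $r\to\infty$, uniformly in $n$ and $j$. Fix $r$ so large that \eq{Zup} holds and that $(u_n,KU_{l,j})$ has the sign of $\Lambda(k_l)$.

Listed in the order of their supports, these $(2N+2)(n-2r)$ functions give alternating signs. The alternation continues from one period to the next because $2N+2$ is even. By \eq{ui} the function $u_n$ is localized in both directions, so (iii) gives
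\begin{equation}
Z(u_n)\geq(2N+2)(n-2r)-1.
\end{equation}
For large $n$ this contradicts \eq{Zup}. The statement with $+$ and $-$ exchanged follows by time reflection, and claim 4 is proved.

\section{Poisson bracket}
\label{sec:Poisson}

\subsection{Peierls formula}
\label{subsec:Peierls}

Fix $N$ and a solution in $\P$. The {\it admissible fluctuations} are $\phi KV$ with $V\in\T_N$, that is, the tangent vectors to the leaf. Let $f$ be a continuous source of compact support. An {\it admissible response} to $f$ is a solution of $Q_\phi\chi=f$ such that $\chi/\phi-V$ is bounded for some $V\in\T_N$.

Let $e_0^\pm,e_1^\pm,e_2^\pm,\dots$ be the data in $\B^\pm$ with profiles $1,\cos2\pi x,\sin2\pi x,\dots$. For $0\leq i,j\leq2N$ set
\begin{equation}
\psi_i^\pm=\phi Ke_i^\pm,\qquad M_{ij}=\Omega(\psi_i^+,\psi_j^-).
\end{equation}
The matrix $M$ is invertible by claim 4. We also define the symmetric propagator
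\begin{equation}
\Delta^Df=-\phi\sum_{n=0}^\infty p^{-n-1}P^n(\phi^{-p}f).
\end{equation}
\begin{description}
\item{\bf Claim 5:} Each of the two conditions \eq{RA} is satisfied by exactly one admissible response. These responses are
\begin{subequations}\label{eq:props}
\begin{align}
\Delta^R_Nf&=\Delta^Df+\sum_{i,j}(M^{-1})_{ji}\,\psi_i^+\,\langle\psi_j^-,f\rangle,\\
\Delta^A_Nf&=\Delta^Df+\sum_{i,j}(M^{-1})_{ji}\,\psi_j^-\,\langle\psi_i^+,f\rangle.
\end{align}
\end{subequations}
The Peierls formula
\begin{equation}
[F,G]_N=-\langle f,\Dc_Ng\rangle,\qquad\Dc_N=\Delta^R_N-\Delta^A_N,\label{eq:Peierls}
\end{equation}
defines a Poisson bracket on all smooth functions on $\P$. On each leaf it is the inverse of~$\Omega$.
\end{description}
The two propagators are transposes of each other and do not depend on the sigmoid. The function $\Delta^R_Nf/\phi$ is localized in the past, which means that
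\begin{equation}
|\Delta^R_Nf(t)|\leq e^{-pat^2+C(1+|t|)},\qquad t\leq0.
\end{equation}
The advanced response obeys the same bound in the future.

For the proof, note from \eq{QP} that $Q_\phi\Delta^Df=f$, and that $\Delta^Df/\phi$ is localized in both directions. Since $Pu=pu$ has no nonzero bounded solution, every admissible response is $\Delta^Df$ plus an admissible fluctuation. For any such response $Q_\phi\sigma\chi=\sigma f+[Q_\phi,\sigma]\chi$. So the integrals in \eq{RA} converge absolutely by \eq{Gbound}, and no regulator is needed.

The cyclicity rule \eq{cyclic} gives
\begin{equation}
\langle\psi_k^+,Q_\phi(1-\sigma)\Delta^Df\rangle=0,\qquad\langle\psi_k^-,Q_\phi\sigma\Delta^Df\rangle=0.
\end{equation}
Because $Q_\phi\Delta^Df=f$, it follows that
\begin{equation}
\langle\psi_k^+,Q_\phi\sigma\Delta^Df\rangle=\langle\psi_k^+,f\rangle,\qquad\langle\psi_k^-,Q_\phi(1-\sigma)\Delta^Df\rangle=\langle\psi_k^-,f\rangle.
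\end{equation}
Adding an admissible fluctuation $\xi$ to the response changes $\langle\psi,Q_\phi\sigma\chi\rangle$ by $\Omega(\xi,\psi)$, and changes $\langle\psi,Q_\phi(1-\sigma)\chi\rangle$ by $-\Omega(\xi,\psi)$. The retarded condition is therefore
\begin{equation}
\Omega(\xi,\psi_k^+)=0,\qquad\Omega(\xi,\psi_k^-)=\langle\psi_k^-,f\rangle,
\end{equation}
and the advanced condition is
\begin{equation}
\Omega(\xi,\psi_k^-)=0,\qquad\Omega(\xi,\psi_k^+)=-\langle\psi_k^+,f\rangle.
\end{equation}
By claims 3 and 4 each system has a unique solution, and these are the ones displayed in \eq{props}. The causal propagator has the kernel
\begin{equation}
\Dc_N(t,t')=\sum_{i,j}(M^{-1})_{ji}\Big(\psi_i^+(t)\psi_j^-(t')-\psi_j^-(t)\psi_i^+(t')\Big).\label{eq:causal}
\end{equation}

The functions $\psi_i^\pm$ are real analytic, and hence linearly independent on every interval. So at each point of $\P$ any smooth function $F$ has a continuous, compactly supported characteristic state in the sense of \eq{defs}. By \eq{causal}, the bracket \eq{Peierls} involves only $M^{-1}$ and the derivatives of $F$ and $G$ along $e_i^\pm$. It is therefore smooth and independent of the choice of characteristic states. By \eq{invert}, $\Dc_Ng$ is the Hamiltonian vector field of $G$ on the leaf. Thus \eq{Peierls} restricts on each leaf to the Poisson bracket of a finite dimensional symplectic manifold. Antisymmetry, the Leibniz rule and the Jacobi identity follow, and this finishes the proof.

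Two consequences of \eq{causal} are worth recording. The bracket of fields is
\begin{equation}
[\phi(t),\phi(t')]_N=-\Dc_N(t,t'),
\end{equation}
and $\Dc_N[Q_\phi,\sigma]=1$ on admissible fluctuations. The latter is the inverse relation of section 5.1 of \cite{BEFK}.

\subsection{Including all modes}
\label{subsec:all}

The bracket $[\ ,\ ]_N$ treats the modes with $|n|>N$ as constants. To let them all vary we look for observables whose brackets do not depend on $N$. Write $W=W^++W^-$, and let $X^i$ be the Fourier coefficient of $W^+$ along $e_i^+$. Define
\begin{equation}
\Pi_i=\int_0^1ds\;\Omega_{W^++sW^-}(W^-,e_i^+),
\end{equation}
where the subscript indicates the solution at which $\Omega$ is evaluated. Both $X^i$ and $\Pi_i$ are smooth functions on $\P$, defined without reference to $N$. Let $\mathcal{A}$ be the algebra of smooth functions of finitely many of them.
\begin{description}
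\item{\bf Claim 6:} For $F,G\in\mathcal{A}$ the bracket $[F,G]_N$ is independent of $N$ once $N$ is large enough. The limit makes $\mathcal{A}$ a Poisson algebra, with
\begin{equation}
[X^i,\Pi_j]=\delta^i_j,\qquad[X^i,X^j]=[\Pi_i,\Pi_j]=0,\qquad i,j=0,1,2,\dots\label{eq:CCR}
\end{equation}
The differentials of these observables separate all tangent vectors with real analytic profiles.
\end{description}

To prove this, apply the homotopy formula of the Poincar\'e lemma to the retraction $W\mapsto W^++sW^-$. The form $\Omega$ is closed, and it vanishes on $\B^+\times\B^+$ and on $\B^-\times\B^-$. Therefore
\begin{equation}
\Omega=\delta\vartheta,\qquad\vartheta(V)=\int_0^1ds\;\Omega_{W^++sW^-}(W^-,V^+).
\end{equation}
On any leaf $\vartheta$ restricts to $\sum_{i\leq2N}\Pi_i\,\delta X^i$, and so
\begin{equation}
\Omega=\sum_{i=0}^{2N}\delta\Pi_i\wedge\delta X^i.
\end{equation}
By claim 4 the functions $X^i,\Pi_i$ with $i\leq2N$ are then Darboux coordinates near every point of the leaf. This gives \eq{CCR} for $[\ ,\ ]_N$ whenever $i,j\leq2N$. The first two statements follow by the chain rule.

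Finally, let $V$ have real analytic profiles, and suppose that all $\delta X^i$ and $\delta\Pi_i$ annihilate it. Then $V^+=0$, and $\Omega=\delta\vartheta$ gives $\Omega(V^-,e_i^+)=\delta\Pi_i(V^-)=0$ for all $i$. Claim 4 implies $V^-=0$, as required.

These variables also solve the dynamics. Time translation preserves $\Omega$, since it only moves the sigmoid. On each leaf it is therefore generated by a Hamiltonian $H$, and \eq{time} gives $[X^i,H]=2a\,\delta^i_0$. So $H,X^1,\dots,X^{2N}$ are independent and commute. Every leaf is a Liouville integrable system.

\section{Examples}
\label{sec:examples}

\subsection{Gaussian solution}
\label{subsec:Gauss}

The data $W=0$ give
\begin{equation}
\phi=\gamma e^{at^2},\qquad\gamma=p^{\frac{1}{2(p-1)}},
\end{equation}
which is the Gaussian lump of \cite{Brekke} continued to real time. Here $w$ is constant, so the steps of the Markov chain are independent Gaussian variables. The limit $Y$ is Gaussian with mean $t$ and variance $\kappa$. As for fluctuations of the lump \cite{Ghoshal,Minahan}, $P$ is a Mehler kernel:
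\begin{equation}
P-p=p^{\mathcal{N}}-p,\qquad\mathcal{N}=\kappa\,\d_t^2+t\,\d_t.
\end{equation}
The complex data with profile $e^{2\pi inx}$ are $\mathsf{e}_n^\pm=|y|^{\nu_n}1_{\pm y>0}$, and $K\mathsf{e}_n^\pm$ is an eigenfunction of $\mathcal{N}$ with eigenvalue $\nu_n$. This is the same spectrum as in \eq{poles}, with $\mathcal{N}$ in the place of $\frac12\d_t^2$. The Fourier modes of the profiles with $n\neq0$ are thus the higher derivative modes of this background.

Performing the Gaussian integral over $t$ in \eq{pairing} gives
\begin{equation}
\Omega(V,V')=\frac{p\,\gamma^{p+1}}{\sqrt{2\pi\kappa}}\int_Idy'\int_0^\infty dy\;e^{yy'/\kappa}\,V(y)V'(y').\label{eq:Laplace}
\end{equation}
The modes diagonalize this form:
\begin{equation}
\Omega(\mathsf{e}_n^+,\mathsf{e}_m^-)=M_n\delta_{nm},\qquad M_n=\frac{pv\,\gamma^{p+1}}{\sqrt{2\pi}}\,\kappa^{\nu_n+\frac12}\,\Gamma(\nu_n+1).
\end{equation}
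No $M_n$ vanishes, in agreement with claim 4. The values of the modes at $t=0$ are Gaussian moments,
\begin{equation}
K\mathsf{e}_n^\pm(0)=\frac{(2\kappa)^{\nu_n/2}}{2\sqrt\pi}\,\Gamma\Big(\frac{\nu_n+1}{2}\Big),\qquad\d_tK\mathsf{e}_n^\pm(0)=\pm\frac{(2\kappa)^{(\nu_n-1)/2}}{\sqrt\pi}\,\Gamma\Big(\frac{\nu_n}{2}+1\Big).
\end{equation}
We insert them in \eq{causal}. By the duplication formula for the gamma function, every mode contributes the same amount to the bracket of the field with its velocity:
\begin{equation}
[\phi(0),\dot\phi(0)]_N=(2N+1)\,\frac{p^2-1}{p^{5/2}(\ln p)^2}.
\end{equation}
This diverges as $N\to\infty$. So the convergence in claim 6 cannot extend to all smooth observables.

The divergence is not an artifact of the cutoff. Suppose that $V\in\B$ were a Hamiltonian vector of $\phi(0)$ at $W=0$, with respect to all directions in $\P$. Let $c_n$ be the complex Fourier coefficients of the profile of $V^+$. The form \eq{Laplace} is continuous in the supremum norm of the profile, so testing against $\mathsf{e}_n^-$ gives $c_nM_n=-\gamma K\mathsf{e}_n^-(0)$. With a positive constant $C$ independent of $n$, this implies
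\begin{equation}
|c_n|=\frac{C}{|\Gamma(\frac32+\frac{i\pi n}{v})|}.
\end{equation}
The right hand side grows like $|n|^{-1}e^{\pi^2|n|/2v}$. No function or distribution on the circle has such Fourier coefficients. Therefore $\phi(0)$ has no Hamiltonian vector field on $\P$, and by time translation neither does $\phi(t)$. In this form the obstruction noticed in \cite{BEFK} holds in the nonlinear theory.

\subsection{Unstable vacuum}
\label{subsec:vacuum}

The vacuum lies at the boundary of $\P$. Consider the data $W=-\beta|y|$, which belong to $\T_0$. By the remark at the end of subsection \ref{subsec:data}, the solutions decrease locally uniformly to $\phi=1$ as $\beta\to\infty$. We show that
\begin{equation}
\Dc_0(t,t')\longrightarrow\frac{\sqrt2}{p\ln p}\sinh\sqrt2(t-t').\label{eq:tachyon}
\end{equation}
This is the contribution of the two tachyon poles in \eq{poles}. So the case $N=0$ is a nonperturbative extension of the truncation suggested in \cite{BEFK}.

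Let $\psi^\pm$ be the positive functions $\phi Ke_0^\pm$, rescaled to equal $1$ at $t=0$. The rescaling does not affect \eq{causal}. The operator $P$ preserves nondecreasing functions, because $v\,\d_tPu$ is the covariance of $s$ and $u(s)$ under $P(t,s)ds$. Since $e_0^+$ is nondecreasing, so is $\psi^+/\phi$. Using $\phi\geq1$ we find
\begin{equation}
p\,\phi(0)^{p-1}=(\G*\psi^+)(0)\geq\frac{\psi^+(t)}{\phi(t)}\int_t^{t+1}ds\,\G(s).
\end{equation}
Hence $\psi^+$ and $\G*\psi^+=p\phi^{p-1}\psi^+$ are locally bounded, uniformly for $\beta\geq0$. It follows that each exponential moment of the positive measure $e^{-s^2/2v}\psi^+(s)ds$ is uniformly bounded.

This gives equicontinuity of $\G*\psi^+$ and uniform control of the tails of the convolution. Any sequence $\beta\to\infty$ therefore has a subsequence along which $\psi^+$ converges locally uniformly. The limit is a nonnegative, nondecreasing solution of $\G*\psi=p\psi$ with $\psi(0)=1$.

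By Deny's theorem \cite{Deny}, every nonnegative continuous solution of this equation is a positive combination of the real exponentials which solve it. These are $e^{\pm\sqrt2t}$. Monotonicity and the normalization leave only $e^{\sqrt2t}$. So $\psi^+\to e^{\sqrt2t}$, and by reflection $\psi^-\to e^{-\sqrt2t}$. The moment bounds and \eq{Gbound} allow us to take the limit inside \eq{Omega}:
\begin{equation}
\Omega(\psi^+,\psi^-)\longrightarrow\int dx\,x\,\G(x)\,e^{\sqrt2x}=\sqrt2\,p\ln p.
\end{equation}
Substituting in \eq{causal} gives \eq{tachyon}.

For $N\geq1$ we expect the analogous limit to be the sum over the poles with $|n|\leq N$, but we have not proved this. Claims 1--6 do not depend on it.

\end{document}
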